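# Exact many-body localization induced by a uniform drive at arbitrarily weak disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of short chains indicate that an oscillating electric field can drive a delocalized interacting system into a many-body localized phase. Here we prove that a spatially uniform field can localize an infinite chain for all times. We consider interacting hardcore bosons in a potential that takes finitely many values, possibly only two, and does not repeat long patterns at nearby positions. However weak the potential is, there is a bounded periodic field for which the chain has a complete set of exponentially localized integrals of motion. One field works for all such potentials, and no assumption on level statistics is needed. Every realization of discrete disorder is covered once a fixed, arbitrarily weak background is added. For independent discrete disorder without the background, we prove subdiffusion at all times.

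---

An interacting system under a periodic drive usually heats until it forgets its initial state [1]. Many-body localization (MBL) is expected to prevent this when the disorder is strong and the drive is fast [2].

A drive may also create localization, because an AC electric field reduces the effective hopping amplitude [3]. Bairey, Refael and Lindner [4] found numerically, on up to 20 sites, that such a field localizes an ergodic chain above a critical frequency. They asked whether this can be achieved at arbitrarily weak disorder. Related proposals rest on perturbative arguments and simulations [5]. Suppressing the average hopping does not settle the question, since interactions generate further tunneling processes [6].

Rigorous results are available for static chains with strong, continuously distributed disorder. Imbrie's proof of MBL [7] and its recent successors [8,9] assume a bound on level attraction, which Ref. [9] avoids for chains with heavy-tailed weak links. Without this assumption, De Roeck, Giacomin, Huveneers and Prośniak [10] proved that a chain of length $L$ is localized with probability at least $e^{-cL}$, and deduced anomalous conduction.

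Here we prove driving induced MBL in an infinite nearest-neighbor chain with uniform hopping. The potential is prescribed, and may be two-valued and arbitrarily weak. We choose only the time dependence of a uniform electric field.

***Model.*** We use the Hamiltonian of Ref. [4], on $\mathbb Z$ and with a general waveform:

$$H(t)=D_0+J\big(e^{i\varphi(t)}K+e^{-i\varphi(t)}K^\dagger\big),\qquad K=\sum_x c^\dagger_{x+1}c_x,\qquad D_0=\sum_x\big(V_xn_x+Un_xn_{x+1}\big).\tag{1}$$

Here $J\ne0$, the electric field is $E=\dot\varphi$, and the $V_x$ lie in a finite set $\mathcal V$ with at least two elements.

A hop changes $D_0$ by $\Delta+mU$, where $\Delta\in\mathcal V-\mathcal V$ and $m\in\{0,\pm1\}$. We assume that this number determines $\Delta$. This excludes finitely many values of $U$. For $\mathcal V=\{\pm W\}$ it excludes $|U|=W,2W,4W$.

A uniform field can distinguish two bonds only through the potential around them. Define the *address of radius* $\rho$ of the bond $(x,x+1)$ as the list

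$$\big(V_{x+1+k}-V_{x-k}\big)_{0\le k\le\rho}.$$

Fix an integer $\rho_*$, as large as desired. We call $V\in\mathcal V^{\mathbb Z}$ *admissible* if, for every $\rho\ge\rho_*$, distinct bonds within distance $\rho^{100}$ have different addresses of radius $\rho$.

***Localization in the infinite chain.*** Let $\mathcal F$ denote the Heisenberg evolution over one period.

**Theorem.** *For every $\alpha\in(0,1)$ there is a bounded periodic field $E(t)$ with zero mean, depending only on $\mathcal V,J,U,\rho_*,\alpha$, with the following property. For every admissible $V$ there is an automorphism $\mathcal Q$ of the observables of the infinite chain such that:*

*(a) If $O$ is supported on a finite set $X$ and $\|O\|\le1$, then $\|\mathcal Q^{\pm1}(O)-O\|\le\alpha|X|$. For each $r\ge0$, the operator $\mathcal Q^{\pm1}(O)$ is within $\alpha^{r+1}|X|$ of one supported within distance $r$ of $X$.*

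*(b) $\mathcal F=\mathcal Q\,e^{i\,\mathrm{ad}D_F}\,\mathcal Q^{-1}$, where $D_F$ is diagonal in the occupation basis. It consists of bounded on-site and nearest-neighbor terms, and of terms on intervals $I$ with norm at most $\alpha^{|I|}$.*

*The driving frequency can be taken arbitrarily small.*

The operators $\mathcal Q(n_x)$ are a complete set of commuting integrals of motion. For the period $T$, every site $x$ and every integer $m$,

$$\|n_x(mT)-n_x\|\le2\alpha .\tag{2}$$

The imbalance of Ref. [4] is the spatial average of $4\langle(n_x(mT)-\frac12)(n_x-\frac12)\rangle$. By (2) it stays at least $1-4\alpha$ forever, for every initial occupation pattern.

***Random potentials.*** Admissible potentials are easy to obtain.

**Corollary.**

*(i) Given $N$, if $\rho_*$ is large enough, every $V\in\mathcal V^{\mathbb Z}$ can be made admissible by changing only sites in $N\mathbb Z$.*

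*(ii) There is a fixed $b\in\{0,1\}^{\mathbb Z}$ such that, for every sufficiently small $w>0$, one field gives (a) and (b) for all the potentials $V+wb$ with $V\in\mathcal V^{\mathbb Z}$.*

*(iii) Let the $V_x$ be independent with a common nonconstant law on $\mathcal V$, and let $a>0$. Choose $\rho_*$ large and $\alpha\le1/e$. Then almost surely, for all large $m$, the net particle transfer across a given bond in $m$ periods has operator norm at most $m^a$.*

***Mechanism.*** The period begins with a long pulse. It uses coherent destruction of tunneling to nearly cancel the hopping, and it leaves an effective potential that depends on the address of each bond. A sequence of ever shorter pulses follows, with bounded amplitude. These adjust the effective potential by ever smaller amounts that depend on ever longer addresses. We choose the adjustments so that perturbation theory converges everywhere in every admissible chain.

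The main difficulty is that bonds with equal addresses share their adjustments, so resonances at different places are not independent. We handle this by encoding each term of the perturbation series as a word, and bounding a partition function over all words.

The diagonalization follows Refs. [7,10]. We take from them the growing length scales, the special treatment of crowded terms, the expansion of denominators in diagonal terms, and the use of inductive bounds in overlap regions. The pulse design uses Lie brackets and linearization around a reference control [11]. The full proof is in the Supplemental Materials.

***Discussion.*** For discrete disorder and a designed waveform, the theorem answers the question of Ref. [4]: there is no minimal disorder strength for driving induced MBL. There is also no minimal frequency.

We do not prove MBL for the sinusoidal field and continuous disorder simulated in Ref. [4], nor that the undriven chain is ergodic. Unmodified independent disorder contains arbitrarily long clean stretches, and for it we obtain only subdiffusion. Our field is strong, slow and finely tuned, and we make no claim of stability under errors in the waveform.

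---

# Supplemental Materials

## A. Conventions

The letter $C$ denotes constants that depend only on $\mathcal V,J,U$. We use a large parameter $M$ and set

$$\Gamma=e^{C_1M},\qquad\gamma=e^{-C_2M},\qquad\mu=10\ln(1/\gamma),\qquad\beta=\tfrac{127}{128}.$$

For $j\ge0$ we set

$$r_j=4^j,\quad N_j=8^j,\quad\rho_j=\lfloor r_j^{1/20}\rfloor,\quad\varepsilon_j=e^{-Mr_j},\quad s_j=\varepsilon_j^{1/2},\quad\theta_j=e^{-Mr_j^{2/3}}.$$

We choose $C_1$, then $C_2$, then an index $j_0$, and finally $M$, each sufficiently large. In particular $\rho_j\ge\rho_*$ and $\rho_j^{100}\ge3N_j^2$ for $j\ge j_0$.

Sums $O=\sum_IO_I$ over finite intervals act by commutators, and all their terms conserve particle number. We write $\|O\|_\mu=\sup_Ie^{\mu|I|}\|O_I\|$. Evolutions are automorphisms of the quasi-local algebra. They exist and depend continuously on their generators by the Lieb–Robinson bound [12]. We also use the standard estimate [12]

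$$\|[O_k,\dots[O_1,O_0]\dots]\|_\mu\le k!\,C^k\prod_{i=0}^k\|O_i\|_{\mu+1}.\tag{S1}$$

In Sections B and C, every error term on an interval $I$ depends on $V$ only inside $I$. All constructions are covariant under translations by multiples of 4.

## B. Addressing bonds with a uniform field

Put $\Delta_x=V_{x+1}-V_x$ and $z_x=n_{x+1}-n_x$. For a real sequence $a$, let

$$K_a=\sum_xa_xc^\dagger_{x+1}c_x,\qquad Z_a=\sum_xa_xz_x .$$

For an address $u$, let $Z[u]$ be the sum of $z_x$ over the bonds with that address.

Decompose $K$ into the finite sum $\sum_\nu K^{(\nu)}$ with $[D_0,K^{(\nu)}]=\nu K^{(\nu)}$. Each $K^{(\nu)}$ is a sum of four-site terms. Finally, define

$$P=\sum_xx\,n_x,\qquad X_e=D_0+J(K+K^\dagger)+eP\quad(e=0,1),\qquad\mathcal J=iJ(K-K^\dagger).$$

**Lemma 1.** *Let $u$ be an address of radius $\rho\ge1$. Then $Z[u]$ is a Lie polynomial in the $K^{(\nu)}$ and their adjoints. It is also a real linear combination of brackets*

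$$(i\,\mathrm{ad}X_{e_l})\cdots(i\,\mathrm{ad}X_{e_1})\mathcal J,\qquad l\le C\rho^2,\tag{S2}$$

*whose coefficients have total modulus at most $e^{C\rho^2}$. The coefficients in both expressions are independent of $V$.*

*Proof.* We have

$$[D_0,c^\dagger_{x+1}c_x]=\big(\Delta_x+U(n_{x+2}-n_{x-1})\big)c^\dagger_{x+1}c_x .$$

By the assumption on $U$, some polynomial $q$ satisfies $q(\Delta+mU)=\Delta$ at all possible values. With $(\mathcal La)_x=2a_x-a_{x-1}-a_{x+1}$, direct computation gives

$$q(\mathrm{ad}D_0)K_b=K_{\Delta b},\qquad[K_a,K^\dagger]=Z_a,\qquad[Z_a,K_b]=K_{(\mathcal La)b}.\tag{S3}$$

Starting from $b=1$, these identities express $Z_{\mathcal L^i\Delta}$ as a Lie polynomial of degree $O(i+1)$ in $D_0,K,K^\dagger$.

The $k$th entry of the address is the sequence

$$u_k(x)=\sum_{|i|\le k}\Delta_{x+i}=\big((2k+1)\Delta+\mathcal Lq_k(\mathcal L)\Delta\big)_x,$$

where $q_k$ has degree less than $k$ and coefficients of total modulus at most $C^k$. By (S3), the map $K_b\mapsto K_{u_kb}$ equals

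$$(2k+1)\,q(\mathrm{ad}D_0)+\mathrm{ad}Z_{q_k(\mathcal L)\Delta}.$$

Each $u_k$ takes values in the finite set $\mathcal V-\mathcal V$. The indicator of an address is therefore a product over $k\le\rho$ of polynomials of bounded degree in $u_k$. Applying this product to $K$ and commuting with $K^\dagger$ gives $Z[u]$, with degree $O(\rho^2)$ and total coefficient at most $e^{C\rho^2}$.

The first claim follows because $\mathrm{ad}D_0$ preserves the Lie algebra generated by the $K^{(\nu)}$ and their adjoints. For the second, use $[P,K]=K$. It shows that $D_0,K,K^\dagger$ are Lie polynomials of degree at most 3 in $X_0,X_1$, and that $2iJK=(1+\mathrm{ad}P)\mathcal J$. Expand the adjoint actions and take the Hermitian part. ∎

## C. Construction of the waveform

**Lemma 2 (long pulse).** *Let $Z$ be a real linear combination of finitely many $Z[u]$. For every sufficiently large $T_1$ there is a Lipschitz phase $\varphi$ on $[0,T_1]$, with any prescribed end values, such that the following holds for all $V$. The final evolution in the interaction picture of $D_0$ is also generated by $\chi(t)Z+Y(t)$, where $\chi\ge0$, $\int\chi=1$ and $\int\|Y\|_\mu\le\frac12$.*

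*Proof.* We first record an averaging estimate. Let $A_x(t),A'_x(t)$ act on the sites $x-1,\dots,x+2$ and have time-integrated norms at most $B$. Suppose that $G_x(t)=\int_0^t(A_x-A'_x)$ always has norm at most $\epsilon$. Pass to the frame $\prod_xe^{-iG_x(t)}$, arranged in four layers according to $x$ mod 4, and undo the frame at the end. This replaces $\sum A_x$ by $\sum A_x'$, plus terms of bounded range and integrated norm at most $C(1+B)\epsilon$. Errors of bounded range that were already present keep their norms and still have bounded range.

The interaction-picture Hamiltonian is $J\sum_{\nu'}e^{i(\varphi+\nu't)}K^{(\nu')}+\mathrm{h.c.}$ On a segment of duration $t_1$, take

$$\varphi(t)=\varphi_0-\nu t+a\sin\Omega t.$$

As $\Omega\to\infty$, averaging replaces $e^{ia\sin\Omega t}$ by the Bessel function $J_0(a)$. Choose $a$ near a zero of $J_0$ so that $t_1JJ_0(a)e^{i\varphi_0}$ equals a prescribed complex number $\zeta$. As $t_1\to\infty$, a second averaging removes the terms with $\nu'\ne\nu$.

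Thus every sufficiently long segment realizes $\exp[-i(\zeta K^{(\nu)}+\mathrm{h.c.})]$, with an arbitrarily small error of bounded range. Steep ramps of $\varphi$ join the segments with arbitrarily small further errors.

By Lemma 1 and the usual group commutators, there are an integer $p$ and a finite product $\Pi(\lambda)$ of such exponentials with formal expansion $1-i\lambda^pZ+O(\lambda^{p+1})$. Each $\zeta$ in this product is a constant times a positive power of $\lambda$.

Regard $\lambda$ as a time. The generator $i\Pi'\Pi^{-1}$ is a series of nested commutators. By (S1) it converges for small $\lambda$, and it equals $p\lambda^{p-1}Z$ plus an error $O(\lambda^p)$ in $\|\cdot\|_\mu$. Hence $\Pi(\delta)^n$, with $n\delta^p=1$, has a generator of the required form with total error $O(\delta)$.

Fix $\delta$ small, and then realize each factor accurately enough. By (S1), the errors of the factors can be moved to the end of their copy of $\Pi(\delta)$. A segment with $\zeta=0$ lengthens the pulse as desired. ∎

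**Lemma 3 (short pulses).** *For $j\ge j_0$, let $\xi_j=(\xi_{j,u})$ assign a number in $[0,1]$ to each address $u$ of radius $\rho_j$. There is a pulse with $|E|\le2$ and duration at most $\theta_j$, whose duration and total change of $\varphi$ do not depend on $\xi_j$. For all $V$, its evolution equals that at $\xi_j=0$, preceded by a unit-time evolution generated by*

$$s_j\sum_u\xi_{j,u}Z[u]+Y_j(t;\xi_j).$$

*Both $\|Y_j\|_\mu$ and the Lipschitz constant of $Y_j$, from the maximum norm of $\xi_j$ to $\|\cdot\|_\mu$, are at most $s_j\theta_j$.*

*Proof.* We use a reference field with values $e\in\{0,1\}$, in the gauge where its Hamiltonian is $X_e$. The gauge transformation fixes $Z[u]$ and preserves our norms. Let $\mathcal U(t)$ be the reference Heisenberg evolution.

The map $\mathrm{ad}X_e$ sends a term on $I$ to a term on $I$, larger by at most $C|I|^2$, plus terms on the two one-site enlargements of $I$, larger by at most $C$. The first part generates an isometry. So for $\mu\le\mu'\le\mu+2$ and $0<\varsigma\le1$,

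$$\|\mathrm{ad}X_e\,O\|_{\mu'}\le Ce^\mu\varsigma^{-2}\|O\|_{\mu'+\varsigma},\qquad\|\mathcal U(t)O\|_{\mu'}\le e^{Ce^\mu t}\|O\|_{\mu'}.\tag{S4}$$

*Linear response.* For a reference pulse and a real function $f$, call $\int f(t)\,\mathcal U(t)\mathcal J\,dt$ the response. Let $m=\lceil C\rho_j^2\rceil$ bound the depth in (S2), and put $\tau=\theta_j^2$ and $\tau_i=\tau^{m+1-i}$. We build the bracket (S2) recursively.

The pulse $w_0$ has zero field and duration $\tau_0$. Its function $f_0$ is a tent of integral 1, so its response is close to $\mathcal J$. The pulse $w_i$ consists of $w_{i-1}$, then the field $e_i$ for a time $\tau_i$, then $w_{i-1}$ again. On these three parts $f_i$ equals $-f_{i-1}/\tau_i$, $0$ and $f_{i-1}/\tau_i$. This applies to the previous response the map

$$\tau_i^{-1}\big(\mathcal U_{w_{i-1}}e^{i\tau_i\mathrm{ad}X_{e_i}}-1\big).$$

The duration of $w_{i-1}$ is at most $2\tau\tau_i$. Take $\varsigma=1/(2m+2)$ in (S4). The displayed map then differs from $i\,\mathrm{ad}X_{e_i}$ by at most $\tau(m/\gamma)^C$, with a loss of $2\varsigma$ in the index of the norm. The final response differs from (S2) by at most $\tau(m/\gamma)^{Cm}$ in $\|\cdot\|_{\mu+1}$.

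Concatenate these pulses for all brackets and all addresses. The total duration is at most $e^{Cm}\tau$, so evolving a response through the earlier pulses adds an error of the same form. By Lemma 1 we obtain functions $f_u$, vanishing at both ends, with

$$\Big\|\int f_u\,\mathcal U\mathcal J\,dt-Z[u]\Big\|_\mu\le\tau(m/\gamma)^{Cm},\qquad|f_u|,|\dot f_u|\le\tau^{-Cm^2}.$$

*Higher orders.* Add $\delta\varphi=s_j\sum_u\xi_{j,u}f_u$ to the phase. In the interaction picture of the reference pulse, the generator is

$$A(t)=\mathcal U(t)\big[J(e^{i\delta\varphi}-1)K+\mathrm{h.c.}\big].$$

Let $W_\lambda(t)$ be the propagator of $\lambda A$ from time $t$ to the end of the pulse. As $\lambda$ runs from 0 to 1, the propagator of the whole pulse is generated by $\int W_\lambda(t)A(t)W_\lambda(t)^\dagger dt$.

By (S1), this generator is a convergent power series in $\xi_j$. Its linear part is the response to $\delta\varphi$. The remainder has norm and Lipschitz constant at most $s_j^2\tau^{-Cm^2}\gamma^{-C}$.

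Since $m\le Cr_j^{1/10}$, the three numbers

$$e^{Cm}\tau,\qquad\tau(m/\gamma)^{Cm},\qquad s_j\tau^{-Cm^2}\gamma^{-C}$$

are smaller than $\theta_j/2$ for $j\ge j_0$, with $j_0$ independent of $M\ge1$. This gives all the claims. ∎

**One period.** Let $h^0_x$ depend only on the address of radius $\rho_{j_0}$. Choose its values at different addresses so that, together with $\pi$, they are rationally independent. One period consists of the long pulse for $Z=\sum h_x^0z_x$, followed by the short pulses $j=j_0,j_0+1,\dots$.

We choose the end values in Lemma 2 to make $\varphi$ periodic. The field is then bounded and has zero mean. Its period $T$ is independent of the parameters $\xi$.

After rescaling time, $\mathcal F$ is generated on $0\le t\le1$ by

$$\chi_0(t)D_0+\sum_xh_x(t)z_x+Y(t),\tag{S5}$$

where

$$\int\chi_0=T,\qquad\int h_x=h_x^0+\sum_{j\ge j_0}s_j\,\xi_{j,u_j(x)},\qquad\int\|Y\|_\mu\le1 .$$

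Here $u_j(x)$ denotes the whole address of radius $\rho_j$, and $Y$ includes the hopping during the short reference pulses. Changing $\xi_{j,u}$ by $\delta$ changes $h_x$, on bonds with address $u$, by $s_j\delta$ times a nonnegative function of integral 1.

By simultaneous Diophantine approximation, we can take $T$ arbitrarily large with $TU$ and all elements of $T\mathcal V$ as close to $2\pi\mathbb Z$ as we wish. The accuracy needed is fixed in Section F.

## D. Iterative diagonalization

### Terms

A *term* $g$ is an operator $c_g(t)|\sigma'\rangle\langle\sigma|$ on an interval $I_g$, together with an integer *order* $n_g$ and a record of how it was formed. Its *flips* $F_g$ are the sites where $\sigma'\neq\sigma$. Coefficients are 1-periodic, and $\|c\|$ is the $L^1$ norm over a period. Every term will satisfy

$$\beta n_g<|I_g|\le n_g,\qquad F_g\text{ contains no endpoint of }I_g,\qquad\|c_g\|\le(\Gamma\gamma)^{n_g}.\tag{S6}$$

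Some terms, called *leaves*, have $n_g=|I_g|$ and $\|c_g\|\le\gamma^{n_g}$.

To start, enlarge each interval of $Y$ by one site on each side, and extend it to the right to 8 sites if it is shorter. Expand in matrix units and collect equal ones. By the choice of $\mu$, the results are leaves. The rest of (S5) is the initial diagonal Hamiltonian $D(t)$.

Let $L_k=8(3/2)^k$. Before step $k\ge0$, all terms of the perturbation have order at least $L_k$. At step $k$ we move the diagonal terms of order below $L_{k+1}$ into $D$. We call the off-diagonal terms of order below $L_{k+1}$ *active*, and remove them as follows.

### Generators

Let $v$ be active. Take an interval $I\supset I_v$ and a configuration on $I\setminus I_v$. Let $\mathcal E(t)$ be the change, under the flips of $v$, of the part of $D(t)$ supported in $I$. We call $\Theta=\int_0^1\mathcal E$ a *phase* of $v$. The periodic solution of $\dot a+i\mathcal Ea=c$ is

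$$(Rc)(t)=\frac1{1-e^{-i\Theta}}\int_0^1e^{-i\int_{t-s}^t\mathcal E}\,c(t-s)\,ds .\tag{S7}$$

For large $I$, the coefficients $Rc_v$ solve $\dot S+i[D,S]=v$.

Write $R_{ab}$ for (S7) when $I$ extends $I_v$ by $a$ sites on the left and $b$ on the right, and telescope in both indices. Single differences are given by $R-R'=-iR(\mathcal E-\mathcal E')R'$.

For the double difference, let $e_l$, $e_r$ and $e_2$ be the contributions to $\mathcal E$ of the diagonal terms in $I$ that reach only its left end, only its right end, and both ends. Then

$$\begin{aligned}R_{ab}-R_{a-1,b}-R_{a,b-1}+R_{a-1,b-1}={}&-iR_{ab}\,e_2\,R_{a-1,b}\\&-R_{ab}(e_r+e_2)R_{a,b-1}\,e_l\,R_{a-1,b}\\&-R_{a,b-1}\,e_l\,R_{a-1,b}\,e_r\,R_{a-1,b-1}.\end{aligned}$$

Thus $S$ is a finite sum of *triples*. A triple is specified by $v$, by at most two diagonal terms whose intervals meet $F_v$, and by one of finitely many types. It contains at most three operators $R$, and it is a multiple of one matrix unit on the union of the intervals. Its order is the sum of the orders.

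### Conjugation

Let $Y_x$ be the sum of the active terms with left endpoint $x$, and let $S_x$ be the sum of their triples. We conjugate by $e^{-iS_x}$ successively, with $x$ increasing. With $\mathrm{ad}_x=i[S_x,\cdot]$,

$$e^{\mathrm{ad}_x}(D-i\partial_t)=D-i\partial_t-\sum_{m\ge0}\frac{\mathrm{ad}_x^mY_x}{(m+1)!}.$$

The active terms cancel. The other terms remain, and nested commutators are added. Each commutator involves one *base* term $g_0$ of the perturbation and $m\ge1$ triples in nondecreasing order of $x$. Its numerical coefficient is a difference of two numbers in $[0,1]$.

A commutator of two matrix units vanishes unless the flips of one meet the interval of the other. We discard the commutators that vanish for this reason, and expand the rest into *products*. The interval of a product is the union of the intervals of its factors. Its order $n\ge2L_k$ is the sum of their orders. There are two cases.

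- A product with $|I|>\beta n$ becomes a new term.
- A product with $|I|\le\beta n$ is extended to the right to length $\lfloor\beta n\rfloor\ge L_{k+1}$. For each interval and matrix unit, the sum of all such contributions at this step becomes one new leaf.

### Two safeguards

We modify the scheme in two ways, so that it is defined for all values of the parameters.

1. In (S7), with $z=1-e^{-i\Theta}$, replace $1/z$ by $\bar z/\max(|z|,e^{-4Mn_v})^2$.
2. If a new term from the first case has $\|c_g\|>(\Gamma\gamma)^{n_g}$, rescale it to this norm.

The conjugations are exact if the safeguards change nothing. We will choose $\xi$ so that this is so. In any case the construction commutes with taking adjoints, so each $\mathcal E$ is real and each $S_x$ is Hermitian.

Let $\Lambda(v)$ be the larger of 1 and the maximum of $\min(|z|^{-1},e^{4Mn_v})$ over the phases of $v$. Before rescaling, a product obeys

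$$\|c_g\|\le\prod_{\text{factors }f}\|c_f\|\prod_{\text{triples}}\Lambda(v)^3\le(e^{12M}\Gamma\gamma)^{n_g}.\tag{S8}$$

Here the factors are the base and the terms that make up the triples.

**Lemma 4 (codes).** *Each term or product, together with $V$ on its interval, is determined up to translation by a word over a finite alphabet $\Sigma$ depending only on $\mathcal V$. This code has length between $n_g$ and $Cn_g$, and contains the codes of the factors as disjoint subwords. Terms whose codes lie in a subword of length $N$ lie within $N^2+N$ consecutive sites.*

*Proof.* For a leaf, list $(x\bmod4,V_x,\sigma_x,\sigma'_x)$ for its sites, and give its step of creation in unary. For a product, list the codes of the factors in order, with a symbol for the type of each triple and the side on which it multiplies. Enclose every code in brackets.

Between consecutive factors, record the displacement $q$ from the last leaf of one to the first leaf of the next. Write it in binary, padded to $\lceil\sqrt{|q|}\rceil+2$ symbols. This gives the last claim, since $\sum|q|\le(\sum\sqrt{|q|})^2$.

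A product of order $n$ formed at step $k$ has $m\le n/L_k$ triples. They have length at most $5L_k$ and are ordered from left to right, so $\sum|q|\le Cn$. By the Cauchy–Schwarz inequality, the product adds at most $Cn/\sqrt{L_k}$ symbols to the codes of its factors. Within one record, products formed at the same step have disjoint sets of leaves. Summing over $k$ proves the bound on the length. ∎

In particular, at most $C^n$ terms, triples and products have order $n$ and a given left endpoint.

The *input* of the scheme consists of the $h_x$ and the coefficients of the initial leaves. We measure a change of input by the supremum of all $\|\delta h_x\|$ and $\|\delta c_g\|/\gamma^{n_g}$. The coefficient of a term depends only on the input and on $V$ inside its interval.

**Lemma 5.** *The scheme preserves (S6) and the bound on leaves. For given order $n$ and left endpoint, the norms of all terms and products sum to at most $2^{-n}\gamma^{\beta n}$. So do their Lipschitz constants with respect to the input, and so do the supremum norms of the triples.*

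*Proof.* We show inductively that terms and products have Lipschitz constant at most $(e^{100M}\Gamma\gamma)^n$. Choose $C_2$ so that $2Ce^{100M}\Gamma\gamma^{1-\beta}\le1$, where $C$ is the counting constant. The asserted sums then follow from (S8) and Lemma 4. They give both norm and Lipschitz constant at most $\gamma^{n'}$ for a new leaf of order $n'$.

By the induction hypothesis, each $\mathcal E$ has Lipschitz constant at most $3n_v$. So each modified $R$, as a map from $L^1$ to $L^\infty$, has Lipschitz constant at most $Cn_ve^{8Mn_v}$.

Consider a product of order $n$ whose base has order $n_0\le n-8$. Every other factor has order below $L_{k+1}\le3n/4$. Varying one factor or one $R$ at a time bounds its Lipschitz constant by

$$(\Gamma\gamma)^ne^{12M(n-n_0)}\big(e^{100Mn_0}+ne^{75Mn}+Cn^2e^{8Mn}\big)\le\tfrac12(e^{100M}\Gamma\gamma)^n .$$

Rescaling is 2-Lipschitz, which closes the induction. The geometric parts of (S6) hold by construction. ∎

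We note two consequences for the terms whose intervals contain a given site. Their norms, and their Lipschitz constants, sum to at most $\gamma$. Those of order greater than $r$ have total norm at most $\gamma^{r/2}$.

## E. Geometry of small denominators

Fix a product $g$ of order $n$ with $|I_g|>\beta n$, and unfold its record down to the leaves. A *node* is an occurrence of an active term in a triple of this record. Any two nodes are nested or have disjoint sets of leaves. Nodes that were active at the same step are not nested. So there are at most $n/L_k$ nodes of step $k$, and at most $n$ nodes in all.

Let $B$ be the set of sites covered by more than one leaf. A node $v$ is *clean* if fewer than $n_v/10$ sites of $B$ lie within distance $n_v$ of $I_v$. Otherwise it is *dirty*.

**Lemma 6.** *(a) The maximal dirty nodes have total order at most $n/2$.*

*(b) Let $r\ge1$ be an integer, and let $\mathcal N$ be a set of clean nodes of order at least $r/4$. It contains at least $|\mathcal N|/C$ nodes whose rightmost flips, or else whose leftmost flips, are at mutual distances at least $r$.*

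*Proof of (a).* The lengths of the leaves sum to $n$. The total excess covering is therefore $e=n-|I_g|<n/128$, and $|B|\le e$.

The neighborhood that makes a node dirty has a fraction at least $1/30$ of its sites in $B$. A finite family of intervals has a subfamily with the same union that covers no site more than twice. So the dirty nodes cover at most $60e$ sites. The maximal ones have disjoint sets of leaves, hence total order at most $61e<n/2$.

*Proof of (b).* Build $g$ from its leaves by joining two *pieces* at a time. First attach the diagonal terms of a triple to its active term, then attach the triples successively to the base. In each join the flips of one piece meet the interval of the other, and the new flips are the symmetric difference of the old ones.

Let $u$ be a clean node of step $k$. Every off-diagonal piece joined to $u$, or to a piece containing $u$, includes a term of order at least $L_k$. Its length therefore exceeds $0.6n_u$.

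*Step 1.* Let $Q$ be an interval that meets $I_u$, with $|Q|\le n_u/10$. Three pieces with disjoint sets of leaves and lengths at least $0.6n_u$ cannot all meet $Q$. Indeed, each would extend at least $n_u/4$ beyond $Q$ on one side, and two would do so on the same side. This contradicts the cleanness of $u$.

*Step 2.* Suppose also that $F_u\subset Q$, and that $I_u$ extends at least $n_u/10$ sites to the right of $Q$. We claim that every node $v$ containing $u$, with $F_v\subset Q$, has the same right endpoint as $u$.

Choose $y\in I_u\setminus B$ to the right of $Q$. No piece joined on the way from $u$ to $v$ covers $y$, so each lies entirely on one side of $y$. Suppose that one lies on the right, and let $w$ be the first.

Before $w$ is joined there are no flips to the right of $y$. So $w$ has a flip at some $x\in I_u$ with $x>y$. Since $x\notin F_v$, another joined piece $w'$ also flips $x$. The pieces $u,w,w'$ then contradict Step 1 for the interval $\{x\}$. This proves the claim, and the same holds with left and right exchanged.

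*Step 3.* Let $Q$ be any interval of length $q$. We show that at most $C$ clean nodes have $F_v\subset Q$ and $n_v\ge q/4$.

Those with $n_v<10q$ come from boundedly many steps. Each has at least $q/5$ sites outside $B$, all within distance $10q$ of $Q$. For nodes of the same step these sites are distinct, so the number of such nodes is bounded.

By Step 1, no three of those with $n_v\ge10q$ have pairwise disjoint sets of leaves. They therefore form at most two nested chains. Suppose that a chain contains $u_1\subset u_2\subset u_3$. Each inclusion raises the order by a factor at least $5/3$, because a base is added.

The node $u_1$ extends at least $n_{u_1}/10$ beyond $Q$ on one side, say the right. By Step 2 all three nodes share their right endpoint. Then $u_2$ extends to the left of $Q$ by at least $(\beta-0.6-0.1)n_{u_2}$. By Step 2 again, $u_2$ and $u_3$ also share their left endpoint. This gives $|I_{u_3}|\le n_{u_2}\le0.6n_{u_3}$, contradicting (S6). So at most four nodes have $n_v\ge10q$.

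*Step 4.* For $v\in\mathcal N$, let $q_v$ be the least number $2^ir$, with $i\ge0$, that is at least $2\,\mathrm{diam}F_v$. Then $q_v\le4n_v$. Consider nested partitions of $\mathbb Z$ into intervals of lengths $2^ir$. Under a random shift, $F_v$ lies in one interval of length $q_v$ with probability at least $\frac12$. Fix a shift for which this holds for at least half of $\mathcal N$.

Mark each interval of length $r$ that contains the leftmost or rightmost flip of a node in $\mathcal N$. Let $p$ be the number marked. For a node in the chosen half, take the smallest partition interval that contains $F_v$. It is either marked or has marked intervals in both of its halves. There are at most $2p$ such intervals, so Step 3 gives $|\mathcal N|/2\le2Cp$.

At least $p/2$ marked intervals contain rightmost flips, or at least $p/2$ contain leftmost flips. Keeping every second one, and one node for each, proves (b). ∎

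## F. Choice of the drive parameters

**Terms of small order.** Every phase of an active term $v$ has the form

$$\Theta=T\big(D_0(\sigma')-D_0(\sigma)\big)+\sum_xf_x\int h_x+\sum_d\pm\int c_d .\tag{S9}$$

Here $f_x$ is the change of $z_x$, and the $d$ are diagonal terms that meet $F_v$. The vector $f$ is nonzero, with integer entries of modulus at most 2.

If $n_v\le N_{j_0}$, the bonds of $I_v$ have distinct addresses of radius $\rho_{j_0}$. So $\sum f_xh_x^0$ has distance at least some $c>0$ from $2\pi\mathbb Z$, with $c$ independent of $M$. Choose $T$ so that the first part of (S9) is within $c/4$ of $2\pi\mathbb Z$ for all these terms. The remaining contributions tend to zero as $M\to\infty$. Hence, for every $\xi$,

$$|1-e^{-i\Theta}|\ge e^{-M}\qquad\text{if }n_v\le N_{j_0}.\tag{S10}$$

**Approximate phases.** Let $j\ge j_0$ and $n_v\le N_j$. A *$j$-phase* of $v$ is obtained from a phase by setting $\xi_{j'}=0$ for $j'>j$ and dropping the diagonal terms of order greater than $r_j$. By Lemma 5, the change is at most

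$$CN_js_{j+1}+N_j\gamma^{r_j/2}\le\varepsilon_j .$$

Call a $j$-phase *small* if it is within $3\varepsilon_j$ of $2\pi\mathbb Z$. Then

$$|1-e^{-i\Theta}|<\varepsilon_j\text{ for a phase of }v\quad\Longrightarrow\quad v\text{ has a small }j\text{-phase}.\tag{S11}$$

As a function of $\xi_{j_0},\dots,\xi_j$, a $j$-phase is determined by the code of $v$ and a *context*. The context specifies $V$, the interval $I$ and the configuration on the $2r_j$ sites to each side of $I_v$. There are at most $C^{r_j}$ contexts.

A *$j$-family* is a list of at most $r_j^{3/5}$ such codes with contexts, with the following property. They can be placed together within $\rho_j^{100}$ consecutive sites of some admissible chain, so that their rightmost flips, or their leftmost flips, are at mutual distances at least $r_j$. This definition does not involve $\xi$.

**Lemma 7.** *Fix $\xi_{j_0},\dots,\xi_{j-1}$, and let the $\xi_{j,u}$ be independent and uniform on $[0,1]$. The $j$-phases of a $j$-family with $p$ members are all small with probability at most $e^{-Mr_jp/4}$.*

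*Proof.* We drop the index $j$. Let $y_1<\dots<y_p$ be the rightmost flips; the other case is symmetric. By admissibility, all bonds in the stretch have different addresses of radius $\rho$. So the parameter of the bond $(y_i,y_i+1)$ enters no other $h_x$ in the stretch. Fix all parameters except these $p$.

In the $i$th phase, $f_{y_i}=\pm1$. The field $h_{y_{i'}}$ does not enter it for $i'>i$, because the retained diagonal terms have length at most $r$.

Take two parameter vectors for which all $p$ phases are small. Let $\delta_i$ be the distance between their $i$th coordinates, and put $\delta=\max_i\delta_i$. Each phase varies by less than 1 over the parameter cube, so its two values differ by at most $6\varepsilon$.

By (S9) and Lemma 5, the change of $h_{y_i}$ moves the $i$th phase by at least $s\delta_i/2$. The earlier fields move it by at most $3Ns\max_{i'<i}\delta_{i'}$. The change of $Y_j$ moves it by at most $Ns\theta\delta$. Since $\varepsilon=s^2$,

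$$\delta_i\le12s+2N\theta\delta+6N\max_{i'<i}\delta_{i'} .$$

Iterating gives $\delta\le(7N)^p(12s+2N\theta\delta)$. For $p\le r^{3/5}$ and $j_0$ large, this implies

$$\delta\le24s(7N)^p\le e^{-Mr/4}.$$

The parameter vectors in question thus lie in a cube of side $e^{-Mr/4}$. ∎

For a word $w$ of length at most $N_j$, let $p_j(w)$ be the largest size of a $j$-family whose codes are subwords of $w$ and whose $j$-phases are all small. Cut an arbitrary word from the left into *$j$-blocks* of length $N_j$, the last of which may be shorter. Define

$$\Psi_j(w)=\sum_{i=j_0}^{j}r_i\sum_{i\text{-blocks }w'\text{ of }w}p_i(w').$$

**Lemma 8.** *The parameters $\xi$ can be chosen so that, for all $j\ge j_0$:*

*(a) No active term of order at most $r_j$, in any admissible chain, has a small $j$-phase.*

*(b) $\Psi_j(w)\le|w|\ln(2|\Sigma|)$ for every word $w$.*

*Proof.* We choose $\xi_j$ successively. Define

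$$\mathcal Z_j(\ell)=\sum_{|w|=\ell}e^{\Psi_j(w)},\qquad\mathcal Z_{j_0-1}(\ell)=|\Sigma|^\ell .$$

Take $\xi_j$ at random. By Lemmas 4 and 7, property (a) fails with probability at most $C^{r_j}e^{-Mr_j/4}<\frac12$.

For $|w|\le N_j$, a union bound over subwords and contexts gives

$$\mathbb E\,e^{r_jp_j(w)}\le1+\sum_{p\ge1}\big(N_j^2C^{r_j}e^{r_j}e^{-Mr_j/4}\big)^p\le1+e^{-r_j}.$$

The function $\Psi_{j-1}$ does not depend on $\xi_j$. So for $\ell\le N_j$, the nonnegative difference $\mathcal Z_j(\ell)-\mathcal Z_{j-1}(\ell)$ has mean at most $e^{-r_j}\mathcal Z_{j-1}(\ell)$. By Markov's inequality,

$$\mathcal Z_j(\ell)\le(1+e^{-r_j/2})\,\mathcal Z_{j-1}(\ell)\qquad\text{for all }\ell\le N_j,$$

except with probability at most $N_je^{-r_j/2}<\frac12$. Fix a value of $\xi_j$ for which both this and (a) hold.

For longer words, $\mathcal Z_j$ factorizes over the $j$-blocks. Induction on $j$ now gives, for every $\ell\ge1$,

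$$\mathcal Z_j(\ell)\le\Big(|\Sigma|\prod_{i=j_0}^j(1+e^{-r_i/2})\Big)^\ell\le(2|\Sigma|)^\ell .$$

Each summand of $\mathcal Z_j(\ell)$ obeys the same bound, which is (b). ∎

We fix these parameters. The field $E(t)$ is now determined, and it does not depend on $V$.

## G. Proof of the theorem

Let $V$ be admissible.

**The first safeguard changes nothing.** For $n_v\le N_{j_0}$ this is (S10). Otherwise choose $j\ge j_0$ with $r_j/4<n_v\le r_j$. Lemma 8(a) and (S11) give $|1-e^{-i\Theta}|\ge\varepsilon_j>e^{-4Mn_v}$.

**The second safeguard changes nothing.** Let $g$ be a product of order $n$ with $|I_g|>\beta n$, and let $w$ be its code. Call a node *$j$-resonant* if $\Lambda(v)>1/\varepsilon_j$. Since $\Lambda(v)\le e^{4Mn_v}$, this forces $n_v>r_j/4$. Let $\nu_j$ be the number of clean $j$-resonant nodes. Summing a geometric series for each node gives

$$\sum_{v\text{ clean}}\ln\Lambda(v)\le Mn+3M\sum_{j\ge0}r_j\nu_j .\tag{S12}$$

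First count the nodes whose codes lie in no single $j$-block of $w$. At most $3n/N_j$ nodes come from steps with $L_k>N_j$. There are at most $C(j+1)$ other steps. Each of the at most $Cn/N_j$ block boundaries is crossed by at most one node per step. The total is at most $C(j+1)n/N_j$.

Next consider the clean $j$-resonant nodes whose codes lie in one $j$-block $w'$. For $j<j_0$ there are none, by (S10). For $j\ge j_0$ they have three properties:

- There are at most $4N_j/r_j$ of them per step, hence at most $Cj\sqrt{r_j}\le r_j^{3/5}$ in all.
- By Lemma 4, they lie with their contexts within $3N_j^2\le\rho_j^{100}$ consecutive sites.
- By (S11), each has a small $j$-phase.

By Lemma 6(b), a fraction at least $1/C$ of them form a $j$-family with small $j$-phases. Their number is therefore at most $Cp_j(w')$. Lemmas 4 and 8(b) now give

$$\sum_jr_j\nu_j\le Cn\sum_j(j+1)2^{-j}+C\sup_j\Psi_j(w)\le Cn .$$

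So (S12) is at most $C_0Mn$, where $C_0$ depends only on $|\mathcal V|$.

Apply the first inequality of (S8) recursively, stopping at leaves and at maximal dirty nodes. For a dirty node use $\Lambda(v)^3\|c_v\|\le(e^{12M}\Gamma\gamma)^{n_v}$. By Lemma 6(a), the coefficient of $g$ before rescaling satisfies

$$\|c_g\|\le\gamma^n\,(e^{12M}\Gamma)^{n/2}\,e^{3C_0Mn}.$$

With $C_1=12+6C_0$ the right side equals $(\Gamma\gamma)^n$, so no rescaling occurs.

**Convergence and locality.** All conjugations are therefore exact. By Lemma 5 the expansions converge absolutely. The perturbation left after step $k$ tends to zero in an exponentially weighted norm.

The change of frame is an ordered product of the periodic unitaries $e^{-iS_x(t)}$, over all $x$ and all steps. At $t=0$, regard this product as an evolution in an auxiliary time. By Lemma 5, the terms of its generator on an interval $I$ have total integrated norm $\kappa_I\le\gamma^{|I|/2}$. The partial products and their inverses therefore converge on observables. They define an automorphism $\mathcal Q$ with

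$$\|\mathcal Q^{\pm1}(O)-O\|\le2\sum_{I\cap X\ne\emptyset}\kappa_I .$$

Let $O'$ have norm 1 and lie at distance greater than $r$ from $X$. The Lieb–Robinson iteration bounds $\|[\mathcal Q^{\pm1}(O),O']\|$ by $2\sum\prod_i2\kappa_{I_i}$, summed over chains of overlapping intervals from $X$ to the support of $O'$. Such a chain has total length greater than $r$, so the bound is at most $2|X|\gamma^{(r+1)/4}$. Averaging over unitaries $O'$ gives the local approximation. For $M$ large this proves (a).

In the limiting frame only the diagonal Hamiltonian $D(t)$ remains. This gives (b) with $D_F=\int_0^1D(t)\,dt$, and Lemma 5 bounds the terms of $D_F$. The period can be arbitrarily long by Section C. ∎

## H. Proof of the corollary

We use the local lemma in the following form [13]. Let finitely many events $B_i$ depend on independent variables, and write $i\sim i'$ if two of them share a variable. Suppose that numbers $a_i<1$ satisfy

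$$\mathbb P(B_i)\le a_i\prod_{i'\sim i}(1-a_{i'}).$$

Then with positive probability no $B_i$ occurs. Conditioning on this multiplies the probability of any event $A$ by at most $\prod_{i\sim A}(1-a_i)^{-1}$. The use of this lemma to avoid repetitions goes back to Beck [14].

**(i)** Resample the sites of $N\mathbb Z$ independently, from a law whose largest atom is $p<1$. For $x<y$, put $\rho=\max(\rho_*,\lceil(y-x)^{1/100}\rceil)$. Let $B_{xy}$ be the event that the bonds $x$ and $y$ have the same address of radius $\rho$. It involves at most $4\rho+4$ sites.

The equality of the $k$th entries involves the site $y+1+k$. This site lies to the right of every other site in that equality and the earlier ones. Hence $\mathbb P(B_{xy})\le p^{\rho/N-1}$.

Take $a_{xy}=p^{\rho/(2N)}$. The sum of these numbers over the events that involve a given site is at most some $\eta$, and $\eta\to0$ as $\rho_*\to\infty$. The product in the local lemma is at least $e^{-2\eta(4\rho+4)}$, so its hypothesis holds for large $\rho_*$. Every finite set of these events can thus be avoided. By compactness, all of them can.

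**(ii)** By (i), there is an admissible $b\in\{0,1\}^{\mathbb Z}$. For small $w$, the addresses of $V+wb$ determine those of $b$, so $V+wb$ is admissible for every $V$. The assumption on $U$ also holds for the set $\mathcal V+\{0,w\}$ when $w$ is small. Apply the theorem to this set.

**(iii)** We use the rare-region argument of Refs. [10,15]. Call a stretch of $2\ell$ sites *good* if $V$ agrees on it with some admissible sequence. Apply the conditional form of the local lemma with $N=1$ and the given law, and pass to the limit by compactness. A stretch is then good with probability at least $e^{-4\eta\ell}$. Disjoint stretches are independent. By the Borel–Cantelli lemma, almost surely for all large $\ell$ there is a good stretch within distance $\ell^3e^{4\eta\ell}$ of the given bond.

Let $\mathcal T_y$ be the Heisenberg current through the bond $y$, integrated over one period. Consider first an admissible chain, and let $N_{y,y'}$ count the particles between the bonds $y$ and $y'$. The generators of $\mathcal Q$ conserve particle number, so only their terms crossing these two bonds change $N_{y,y'}$. Hence

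$$N_{y,y'}-\mathcal Q(N_{y,y'})=G_y-G_{y'},$$

where $G_y$ is uniformly bounded and has tails $O(e^{-r})$ at distance $r$ from $y$.

Since $\mathcal Q(N_{y,y'})$ is conserved, the continuity equation shows that $\mathcal T_y-(\mathcal F-1)G_y$ does not depend on $y$. It therefore commutes with all local operators and is a scalar. Evaluating it in the empty state gives zero.

Now let $y$ be the center of a good stretch of $V$, and take $G_y$ from an admissible sequence that agrees with $V$ there. The Lieb–Robinson bound over one period gives, in the actual chain,

$$\|\mathcal T_y-(\mathcal F-1)G_y\|\le C'e^{-\ell/2},$$

with $C'$ depending on the period. Summing over $m$ periods, the transfer through $y$ has norm at most $2\|G_y\|+C'me^{-\ell/2}$.

The transfers through two bonds differ in norm by at most their distance. With $\ell=\lceil2\ln m\rceil$, the transfer through the given bond is therefore at most $m^{8\eta+o(1)}$. Choose $\rho_*$ so large that $8\eta<a$. ∎
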